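\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bE{{\mathbb E}}
\def\bR{{\mathbb R}}
\def\bL{{\mathbb L}}
\def\cX{\mathcal{X}}
\def\MM{\mathscr{M}}
\def\cd{{c_\diamond}}
\def\ONE{{\mathbf 1}}
\def\supp{\operatorname{supp}}
\def\diam{\operatorname{diam}}
\def\card{\operatorname{card}}

\begin{document}

\title[A short proof of rates for density estimators]
{A short proof of the convergence rates for wavelet and kernel density estimators on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cleanthous, Georgiadis, Kerkyacharian, Petrushev and Picard obtained $\bL^p$-rates over Besov balls
for a wavelet threshold density estimator on a metric measure space with a Gaussian heat kernel.
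We give a short proof of their theorem, for the same estimator and the full range of parameters.
It rests on a scalar inequality, one exponential moment and a geometric series,
and it removes a factor $\log n$ from the bounds for $p<\infty$, except at one critical smoothness.
The same exponential moment also yields their rates for kernel estimators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Observations with values in a sphere, a group of matrices or a weighted domain are common in applications.
A single theory of density estimation for such spaces was developed by
Cleanthous, Georgiadis, Kerkyacharian, Petrushev and Picard \cite{CGKPP}.
They observe i.i.d.\ variables $X_1,\dots,X_n$ in a metric measure space $\MM$,
and measure the smoothness of the unknown density $f$ by means of an operator $L$ that replaces the Laplacian.
Their main theorem \cite[Theorem~5.2]{CGKPP} says that hard thresholding of empirical frame coefficients
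attains, up to logarithms and without knowledge of the smoothness, the rates familiar from $\bR^d$.

The purpose of this article is to prove that theorem with as little machinery as possible.
Our \textit{contributions} are the following.

$(a)$ For every bounded density and every $1\le p\le\infty$, we bound the risk of the threshold estimator by
\begin{equation}\label{intro}
c\sum_{j\ge0}b^{jd(\frac12-\frac1p)}\big\||\beta_j|\wedge\lambda_n\big\|_{\ell^p}+\frac cn .
\end{equation}
Here $\beta_j$ is the vector of coefficients of $f$ at scale $b^{-j}$, $d$ is the dimension,
and $2\lambda_n$ is the threshold.
The only random quantity in the proof is the amount by which a noise coefficient exceeds $\lambda_n$,
and only its mean is needed.
No bias term appears, because the discarded coefficients of a bounded density are already $O(\lambda_n)$.

$(b)$ We read off the regular, sparse and uniform rates from \eqref{intro} by summing a geometric series.
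This gives \cite[Theorem~5.2]{CGKPP}, and saves a factor $\log n$ for $p<\infty$
away from the boundary between the regular and sparse cases.

$(c)$ From the exponential moment used in $(a)$ we also derive the other principal result of that paper,
the rates for kernel estimators \cite[Theorem~4.4]{CGKPP}.

Let us compare this with earlier work.
The proof in \cite{CGKPP} splits the stochastic term into four parts for $p<\infty$ and four more for $p=\infty$.
It uses Bernstein's inequality with an integration of its tails, Rosenthal's inequality,
a maximal inequality and Besov embeddings, and it then compares the bias with each rate case by case.
None of these steps is needed here.
For the sphere the result goes back to Baldi, Kerkyacharian, Marinucci and Picard \cite{BKMP}.
They remark that a more intricate proof would bring their logarithms in line with those of
Donoho, Johnstone, Kerkyacharian and Picard on the real line \cite{DJKP96},
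so the improvement in $(b)$ was to be expected.

Several ideas below are borrowed.
Comparing the error with $|\beta|\wedge\lambda$ goes back to Donoho and Johnstone \cite{DJ},
and the reduction of thresholding to a deterministic problem on Besov bodies to \cite{DJKP95}.
The closest precedent we know for our scalar inequality is a lemma of Delyon and Juditsky \cite{DeJu},
in which the remainder carries the indicator of a large deviation.
An $\bL^2$ bound of that type, for blocks of eigenfunctions on a manifold, appears in \cite{KN}.
Remainders in the form of a positive part are familiar from the work of Goldenshluger and Lepski \cite{GL}.
With such a remainder there is no exceptional event to treat,
and extending the comparison to all scales disposes of the bias.
These two choices are what make the argument short.

The article is organized as follows.
Section~\ref{sec:setting} describes the setting.
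Section~\ref{sec:background} states the facts on kernels, frames and Besov spaces that we take from \cite{KP};
none of them involves probability, and no lemma of \cite{CGKPP} is assumed.
Kernel estimators are treated in Section~\ref{sec:kernel}.
The main theorem is proved in Section~\ref{sec:adaptive}, which does not depend on Section~\ref{sec:kernel}.
Section~\ref{sec:appendix} is an appendix with the proof of a standard lemma on frames.

\smallskip
\noindent
\textit{Notation:}
We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $a_+:=a\vee0$.
The norm of $\bL^p(\MM,\mu)$ is $\|\cdot\|_p$, and $|E|:=\mu(E)$.
The letter $c$ stands for positive constants that may depend on the setting and on the parameters of the statement at hand,
but not on $n$, $j$, $\delta$ or the particular density.
Always $n\ge2$.
Results of \cite{CGKPP} are numbered as in the version dated February 4, 2019.

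\section{Setting}\label{sec:setting}

We work under the hypotheses of \cite{CGKPP}, which come from \cite{CKP,KP}.
Let $(\MM,\rho)$ be a metric space with a positive Radon measure $\mu$ and open balls $B(x,\delta)$.
The observations $X_1,\dots,X_n$ are independent, with density $f$ relative to $\mu$.

\subsection{Volume conditions}\mbox{}

\noindent
{\bf C1.} {\em Doubling:} For some $d>0$ we have $|B(x,u\delta)|\le cu^d|B(x,\delta)|$
whenever $x\in\MM$, $\delta>0$ and $u\ge1$.

\noindent
{\bf C2.} {\em Non-collapsing:} $\inf_{x\in\MM}|B(x,1)|>0$.

\smallskip
For thresholding, $\MM$ is taken to be compact, and the following stronger condition is imposed.

\smallskip
\noindent
{\bf C1A.} {\em Ahlfors regularity:} $c_1\delta^d\le|B(x,\delta)|\le c_2\delta^d$
for $x\in\MM$ and $0<\delta\le\diam\MM$.

\smallskip
By {\bf C1}, {\bf C2} and summation over dyadic annuli, for $0<\delta\le1$ and $k>d$,
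\begin{equation}\label{geom}
|B(x,\delta)|\ge c\delta^d,
\qquad
\int_\MM\big(1+\delta^{-1}\rho(x,y)\big)^{-k}d\mu(y)\le c|B(x,\delta)|.
\end{equation}

\subsection{The operator}
Let $L$ be a non-negative, essentially self-adjoint operator on $\bL^2(\MM,\mu)$ that preserves real-valued functions.
Suppose that $e^{-tL}$ has a kernel $p_t(x,y)$, and put
$$
D_t(x,y):=c_4\big(|B(x,\sqrt t)||B(y,\sqrt t)|\big)^{-1/2}\exp\big(-c_5\rho(x,y)^2/t\big).
$$
For some $c_4,c_5,\alpha>0$ and all $t>0$ we require:

\smallskip
\noindent
{\bf C3.} {\em Gaussian bound:} $|p_t(x,y)|\le D_t(x,y)$.

\noindent
{\bf C4.} {\em H\"older continuity:}
$|p_t(x,y)-p_t(x,y')|\le(\rho(y,y')/\sqrt t)^\alpha D_t(x,y)$ if $\rho(y,y')\le\sqrt t$.

\noindent
{\bf C5.} {\em Markov property:} $\int_\MM p_t(x,y)d\mu(y)=1$.

\smallskip
Compact Riemannian manifolds satisfy all these conditions.
Weighted intervals, balls and simplices are discussed in \cite[Section~6]{CGKPP}.

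\section{Background}\label{sec:background}

\subsection{Functional calculus and Besov spaces}
Let $g\in C^\infty(\bR)$ be even, real-valued and compactly supported.
By \cite[Theorem~3.4]{KP}, $g(\delta\sqrt L)$ has a real symmetric kernel, and for every $k>0$
\begin{equation}\label{kernel}
|g(\delta\sqrt L)(x,y)|\le c|B(x,\delta)|^{-1}\big(1+\delta^{-1}\rho(x,y)\big)^{-k},
\quad 0<\delta\le1 .
\end{equation}

Fix the dilation constant $b>1$ of \cite{KP} and a smooth $\Psi_0:[0,\infty)\to[0,1]$
that equals $1$ on $[0,1]$ and $0$ on $[b,\infty)$.
For $j\ge1$ let $\Psi_j(u):=\Psi_0(b^{-j}u)-\Psi_0(b^{1-j}u)$.
Every $f\in\bL^1$ satisfies $f=\sum_{j\ge0}\Psi_j(\sqrt L)f$ in $\bL^1$ \cite{KP}.
For $s>0$, $1\le r\le\infty$ and $0<\tau\le\infty$, the Besov space $B^s_{r\tau}$ consists of the $f\in\bL^r$ with
$$
\|f\|_{B^s_{r\tau}}:=\Big\|\big(b^{js}\|\Psi_j(\sqrt L)f\|_r\big)_{j\ge0}\Big\|_{\ell^\tau}<\infty .
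$$
Other admissible cut-off functions give equivalent norms.
We denote by $B^s_{r\tau}(m)$ the set of probability densities of norm at most $m$,
and by $B^s_{r\tau}(m,x_0,R)$ the set of those among them supported in $B(x_0,R)$.

\subsection{Wavelets}\label{sec:frames}
In this subsection $\MM$ is compact and {\bf C1A} holds.
In \cite[Section~4]{KP} a pair of real-valued frames $\{\psi_{j\xi}\}$, $\{\tilde\psi_{j\xi}\}$ is constructed.
They are indexed by $j\ge0$ and $\xi\in\cX_j$, where $\cX_j$ is a maximal $c_6b^{-j}$-separated subset of $\MM$
and $0<c_6\le1$ is a constant.
Write $\beta_{j\xi}:=\langle f,\tilde\psi_{j\xi}\rangle$ and $\beta_j:=(\beta_{j\xi})_{\xi\in\cX_j}$.
We use the following properties, with a fixed constant $\cd>1$:
\begin{align}
&f=\sum_{j\ge0}\sum_{\xi\in\cX_j}\beta_{j\xi}\psi_{j\xi}\quad\text{in }\bL^1,\quad f\in\bL^1,\label{expansion}\\
&|\psi_{j\xi}(x)|\le cb^{jd/2}\big(1+b^j\rho(x,\xi)\big)^{-d-1},\label{local}\\
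&\|\psi_{j\xi}\|_p,\ \|\tilde\psi_{j\xi}\|_p\le\cd b^{jd(\frac12-\frac1p)},\quad1\le p\le\infty.\label{norms}
\end{align}
The frame characterization of Besov spaces \cite[Theorem~6.10]{KP} gives
\begin{equation}\label{decay}
\|\beta_j\|_{\ell^r}\le cm\,b^{-j(s+\frac d2-\frac dr)},\quad f\in B^s_{r\tau}(m),\ j\ge0 .
\end{equation}

The next lemma is a standard consequence of localization.
Its proof is in the appendix.

\begin{lemma}\label{lem:frame}
We have $\card\cX_j\le cb^{jd}$.
If $g=\sum_j\sum_{\xi\in\cX_j}a_{j\xi}\psi_{j\xi}$ in $\bL^1$, then
\begin{equation}\label{synthesis}
\|g\|_p\le c\sum_{j\ge0}b^{jd(\frac12-\frac1p)}\|a_j\|_{\ell^p},\quad1\le p\le\infty .
\end{equation}
\end{lemma}

\subsection{An exponential moment}
Our one probabilistic tool is the classical first step in the proof of Bernstein's inequality.

\begin{lemma}\label{lem:exp}
Let $Y_1,\dots,Y_n$ be i.i.d.\ with $|Y_1|\le H$ and $\bE Y_1^2\le v$,
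and let $Z:=\frac1n\sum_iY_i-\bE Y_1$. Then
$$
\bE\cosh(tZ)\le\exp(t^2v/n),\quad0\le t\le n/H .
$$
\end{lemma}

\begin{proof}
Since $e^u\le1+u+u^2$ for $|u|\le1$, we have
$\bE e^{\pm tY_1/n}\le\exp(\pm t\bE Y_1/n+t^2v/n^2)$.
By independence, $\bE e^{\pm tZ}\le\exp(t^2v/n)$.
\end{proof}

\section{Kernel density estimators}\label{sec:kernel}

Here only {\bf C1}--{\bf C5} are assumed, and $\MM$ need not be compact.
Let $\Phi\in C^\infty(\bR)$ be even and real-valued, with $\supp\Phi\subset[-1,1]$ and $\Phi=1$ on $[-\frac12,\frac12]$.
Put $K_\delta:=\Phi(\delta\sqrt L)$ and
$$
\widehat\Phi_\delta(x):=\frac1n\sum_{i=1}^nK_\delta(x,X_i).
$$
The following is \cite[Theorem~4.4]{CGKPP}.

\begin{theorem}\label{thm:kernel}
Let $s>0$, $0<\tau\le\infty$ and $m>0$.
Then $\bE\|\widehat\Phi_\delta-f\|_p\le c\delta^s$ in each of the following cases:

$(i)$ $2\le p<\infty$, $f\in B^s_{p\tau}(m)$ and $\delta=n^{-1/(2s+d)}$;

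$(ii)$ $1\le p<2$, $f\in B^s_{p\tau}(m,x_0,R)$ and $\delta=n^{-1/(2s+d)}$;

$(iii)$ $p=\infty$, $f\in B^s_{\infty\tau}(m)$ and $\delta=(\log n/n)^{1/(2s+d)}$.
\end{theorem}

\begin{proof}
By \eqref{geom} and \eqref{kernel}, for $0<\delta\le1$,
\begin{equation}\label{K}
|K_\delta(x,y)|\le H:=c\delta^{-d},
\qquad
\int_\MM|K_\delta(x,y)|\big(1+\rho(x,y)\big)^{2d}d\mu(y)\le c .
\end{equation}
By Schur's test, the kernel $|K_\delta|$ defines an operator of norm at most $c$ on every $\bL^q$, $1\le q\le\infty$.
Now $(I-K_\delta)\Psi_j(\sqrt L)=0$ when $2\delta b^{j+1}\le1$, and $\|\Psi_j(\sqrt L)f\|_p\le mb^{-js}$.
Summing over $j$ gives $\|f-K_\delta f\|_p\le c\delta^s$, and also $\|f\|_p\le c$.

It remains to bound $Z:=\widehat\Phi_\delta-K_\delta f$.
Put $v(x):=\bE K_\delta(x,X_1)^2$ and $G(u):=\cosh u-1$.
From \eqref{K} and Lemma~\ref{lem:exp} we get, for $1\le q\le\infty$ and $0\le t\le n/H$,
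\begin{equation}\label{G}
\|v\|_q\le cH\|f\|_q,
\qquad
\bE G(tZ(x))\le e^{t^2v(x)/n}-1 .
\end{equation}

$(i)$ For fixed $x$ take $1/t:=(v(x)/n)^{1/2}\vee(H/n)$.
Since $|u|^p\le cG(u)$ on $\bR$ and $e^u-1\le2u$ on $[0,1]$,
$$
\bE|Z(x)|^p\le c\,t^{2-p}\frac{v(x)}n\le c\Big(\frac{v(x)}n\Big)^{p/2}+c\Big(\frac Hn\Big)^{p-2}\frac{v(x)}n .
$$
Integrate in $x$, using $\|f\|_{p/2}\le\|f\|_1\vee\|f\|_p\le c$ and $H/n=c\delta^{2s}$.
The result is $\bE\|Z\|_p^p\le c\delta^{sp}+c\delta^{2s(p-1)}\le c\delta^{sp}$.

$(ii)$ We use the classical device of a weight.
Let $w(x):=(1+\rho(x,x_0))^d$ and $\frac1q:=\frac1p-\frac12$.
Then $q\ge2$, so $\|1/w\|_q<\infty$ by \eqref{geom}.
As $w(x)\le w(y)(1+\rho(x,y))^d$, H\"older's inequality and \eqref{K} give
$$
\bE\|Z\|_p^2\le c\,\bE\|wZ\|_2^2\le\frac cn\int_\MM w^2v\,d\mu\le\frac{cH}n\int_\MM w^2f\,d\mu\le c\delta^{2s}.
$$

$(iii)$ Let $V:=c'H$, with the constant $c'$ so large that $v\le V$ and $H^2\log n\le nV$.
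Then $t:=(n\log n/V)^{1/2}\le n/H$, and by \eqref{G} and convexity
$$
\bE\int_\MM G(tZ)\,d\mu\le\int_\MM\big(n^{v/V}-1\big)d\mu\le\frac nV\|v\|_1\le cn .
$$
Since $\Phi(\cdot/2)\Phi=\Phi$, we have $Z=K_{\delta/2}Z$.
By \eqref{K} there is a constant $a$ such that the measures $a^{-1}|K_{\delta/2}(x,y)|d\mu(y)$
have mass at most $1$ and density at most $c\delta^{-d}$.
The function $G$ is even and convex with $G(0)=0$, so two applications of Jensen's inequality give
$$
G\Big(\frac ta\bE\|Z\|_\infty\Big)\le\bE G\Big(\frac ta\|Z\|_\infty\Big)
\le c\delta^{-d}\,\bE\int_\MM G(tZ)\,d\mu\le cn^2 .
$$
Hence $\bE\|Z\|_\infty\le ct^{-1}\log n\le c\delta^s$.
\end{proof}

\section{Adaptive estimation by wavelet thresholding}\label{sec:adaptive}

From now on $\MM$ is compact, and {\bf C1A} holds together with {\bf C1}--{\bf C5}.
We recall the estimator of \cite{CGKPP}.
For a bounded density $f$ put
$$
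A:=\|f\|_\infty\vee4,\qquad
\lambda=\lambda_n:=\cd\Big(\frac{8A\log n}n\Big)^{1/2},
$$
and define the integer $J\ge0$ by $b^{Jd}\le n/\log n<b^{(J+1)d}$.
The estimator is
\begin{equation}\label{estimator}
\hat f_n:=\sum_{j=0}^J\sum_{\xi\in\cX_j}\hat\beta_{j\xi}\ONE_{\{|\hat\beta_{j\xi}|>2\lambda\}}\psi_{j\xi},
\qquad
\hat\beta_{j\xi}:=\frac1n\sum_{i=1}^n\tilde\psi_{j\xi}(X_i).
\end{equation}

\begin{theorem}\label{thm:main}
Let $1\le r\le\infty$, $0<\tau\le\infty$, $1\le p<\infty$, $s>d/r$ and $m>0$,
and put $s_p:=\frac{dp}2\big(\frac1r-\frac1p\big)$.
There is a constant $c$ such that the following hold for all $n\ge2$ and all $f\in B^s_{r\tau}(m)$.

$(i)$ In the uniform norm,
$$
\bE\|\hat f_n-f\|_\infty\le c\Big(\frac{\log n}n\Big)^{\frac{s-\frac dr}{2[s-d(\frac1r-\frac12)]}}.
$$

$(ii)$ In the regular case $s>s_p$,
$$
\bE\|\hat f_n-f\|_p\le c\Big(\frac{\log n}n\Big)^{\frac s{2s+d}}.
$$
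In the critical case $s=s_p$, the same bound holds with an additional factor $\log n$.

$(iii)$ In the sparse case $s<s_p$,
$$
\bE\|\hat f_n-f\|_p\le c\Big(\frac{\log n}n\Big)^{\frac{s-d(\frac1r-\frac1p)}{2[s-d(\frac1r-\frac12)]}}.
$$
\end{theorem}

\begin{remark}
Theorem~5.2 of \cite{CGKPP} is this statement with the additional factor $\log n$ throughout $(ii)$ and $(iii)$,
so it follows from Theorem~\ref{thm:main}.
The proof also applies if $A$ is any known upper bound for $\|f\|_\infty\vee4$; the constant then depends on $A$.
\end{remark}

\subsection{Preparation for the proof}

The first lemma is deterministic.

\begin{lemma}\label{lem:scalar}
Let $y,\beta\in\bR$ and $\omega:=(|y-\beta|-\lambda)_+$. Then
$$
\big|y\ONE_{\{|y|>2\lambda\}}-\beta\big|\le3(|\beta|\wedge\lambda)+2\omega .
$$
\end{lemma}

\begin{proof}
Note that $|y-\beta|\le\lambda+\omega$.
If $|y|\le2\lambda$, the left side is $|\beta|$, and $|\beta|\le3\lambda+\omega$; the claim follows.
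If $|y|>2\lambda$, then $\lambda<|\beta|+\omega$, and so $\lambda\le(|\beta|\wedge\lambda)+\omega$.
The left side is now $|y-\beta|\le\lambda+\omega\le(|\beta|\wedge\lambda)+2\omega$.
\end{proof}

The second lemma shows that the remainder is very small on average.

\begin{lemma}\label{lem:excess}
For $0\le j\le J$ and $\xi\in\cX_j$, the variable $\omega_{j\xi}:=(|\hat\beta_{j\xi}-\beta_{j\xi}|-\lambda)_+$
satisfies $\bE\omega_{j\xi}\le\lambda n^{-2}$.
\end{lemma}

\begin{proof}
By \eqref{norms}, Lemma~\ref{lem:exp} applies to $Z:=\hat\beta_{j\xi}-\beta_{j\xi}$
with $H=\cd(n/\log n)^{1/2}$ and $v=\cd^2A$.
Take $t:=4\lambda^{-1}\log n$.
Then $tH/n=(2/A)^{1/2}\le1$ and $t^2v/n=2\log n$.
Since $u_+\le e^{tu}/t$ for all real $u$,
$$
\bE\omega_{j\xi}\le\frac2t\,e^{-t\lambda}\,\bE\cosh(tZ)\le\frac{\lambda}{2\log n}\,n^{-4}n^2\le\lambda n^{-2}.
\qedhere
$$
\end{proof}

Together they give the oracle inequality announced in \eqref{intro}.

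\begin{proposition}\label{prop:oracle}
For every bounded density $f$ and $1\le p\le\infty$,
$$
\bE\|\hat f_n-f\|_p\le c\sum_{j\ge0}e_j+\frac cn,
\qquad
e_j:=b^{jd(\frac12-\frac1p)}\big\||\beta_j|\wedge\lambda\big\|_{\ell^p},
$$
where $c$ depends only on the setting and on an upper bound for $A$.
\end{proposition}

\begin{proof}
By \eqref{expansion} and \eqref{estimator}, $\hat f_n-f=\sum_j\sum_\xi a_{j\xi}\psi_{j\xi}$,
where $a_{j\xi}$ is the error of the thresholded coefficient for $j\le J$, and $a_{j\xi}=-\beta_{j\xi}$ for $j>J$.
In the latter case
$$
|\beta_{j\xi}|\le A\|\tilde\psi_{j\xi}\|_1\le\cd Ab^{-jd/2}\le A^{1/2}\lambda .
$$
Set $\omega_{j\xi}:=0$ for $j>J$. With Lemma~\ref{lem:scalar} we then have, at every scale,
$$
|a_{j\xi}|\le3A^{1/2}(|\beta_{j\xi}|\wedge\lambda)+2\omega_{j\xi}.
$$
Insert this in \eqref{synthesis} and bound the $\ell^p$-norm of the remainders by their sum:
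$$
\|\hat f_n-f\|_p\le c\sum_{j\ge0}e_j+c\sum_{j\le J}b^{jd/2}\sum_{\xi\in\cX_j}\omega_{j\xi}.
$$
By Lemma~\ref{lem:excess} and $\card\cX_j\le cb^{jd}$, the last term has mean at most $cb^{3Jd/2}\lambda n^{-2}\le c/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We allow $1\le p\le\infty$, so that all three parts are proved together.
By \eqref{synthesis} and \eqref{decay}, $\|f\|_\infty\le cm\sum_jb^{-j(s-d/r)}\le c$.
Thus $A\le c$ and $\lambda\le c(\log n/n)^{1/2}$.
The term $c/n$ in Proposition~\ref{prop:oracle} is dominated by each of the claimed rates,
so it suffices to estimate $\sum_je_j$.

We may assume that $r\le p$.
Indeed, if $r>p$, then H\"older's inequality and $\card\cX_j\le cb^{jd}$ show that \eqref{decay}
remains true with $p$ in place of $r$.
For both values of $r$ we are in the regular case, where the rate does not involve $r$.

\subsubsection{Three bounds at each scale}
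Put $\theta:=r/p$ if $p<\infty$ and $\theta:=0$ if $p=\infty$, and let
$$
\eta:=\frac d2-\theta\Big(s+\frac d2\Big),
\qquad
s':=s-\frac dr+\frac dp .
$$
Then $\theta d/r=d/p$, and $s'>0$ (if $r$ was replaced by $p$, then $s'=s$).
The norm $\||\beta_j|\wedge\lambda\|_{\ell^p}$ is at most each of
$$
\lambda(\card\cX_j)^{1/p},\qquad\lambda^{1-\theta}\|\beta_j\|_{\ell^r}^\theta,\qquad\|\beta_j\|_{\ell^r}.
$$
For $p<\infty$ the middle bound comes from $(|\beta|\wedge\lambda)^p\le\lambda^{p-r}|\beta|^r$,
and for $p=\infty$ it is trivial.
Hence \eqref{decay} yields
\begin{equation}\label{three}
e_j\le c\min\big\{\lambda b^{jd/2},\ \lambda^{1-\theta}b^{j\eta},\ b^{-js'}\big\}.
\end{equation}
The sign of $\eta$ separates the cases.
For $p<\infty$ it is the sign of $s_p-s$, and for $p=\infty$ it is positive.

\subsubsection{Summation}
For $U,W,u,w>0$,
\begin{equation}\label{series}
\sum_{j\ge0}\min\{Ub^{ju},\,Wb^{-jw}\}\le c(u,w)\,U^{\frac w{u+w}}W^{\frac u{u+w}}.
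\end{equation}
To see this, note that the two expressions agree at one real value of $j$,
where both equal $U^{\frac w{u+w}}W^{\frac u{u+w}}$,
and that the terms decay geometrically on either side of it.

If $\eta<0$, apply \eqref{series} to the first two bounds in \eqref{three}.
Here $u=\frac d2$ and $u+w=\theta(s+\frac d2)$, so
$$
\sum_je_j\le c\lambda^{1-\frac{\theta u}{u+w}}=c\lambda^{\frac{2s}{2s+d}}.
$$
This is the regular case of $(ii)$.

If $\eta>0$, apply \eqref{series} to the last two bounds.
Here $w=s'$ and $u+w=\eta+s'=(1-\theta)(s+\frac d2-\frac dr)$, so
$$
\sum_je_j\le c\lambda^{\frac{(1-\theta)w}{u+w}}=c\lambda^{\frac{s'}{s+\frac d2-\frac dr}}.
$$
This is $(iii)$ for $p<\infty$ and $(i)$ for $p=\infty$.

If $\eta=0$, then $1-\theta=\frac{2s}{2s+d}$.
Use the middle bound for the at most $c\log n$ scales with $b^{js'}\le n$, and the last bound for the others:
$$
\sum_je_j\le c\lambda^{\frac{2s}{2s+d}}\log n+\frac cn .
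$$
This is the critical case of $(ii)$, and the theorem is proved.
\qed

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:frame}}
We follow the argument given for the sphere in \cite[Section~2]{BKMP}.
The balls $B(\xi,c_6b^{-j}/2)$, $\xi\in\cX_j$, are disjoint, and each has measure at least $cb^{-jd}$.
As $\mu(\MM)<\infty$, this bounds $\card\cX_j$.
For $y$ in the ball around $\xi$ we have $1+b^j\rho(x,y)\le2(1+b^j\rho(x,\xi))$.
Therefore \eqref{local}, \eqref{geom} and {\bf C1A} give
$$
\sum_{\xi\in\cX_j}|\psi_{j\xi}(x)|
\le cb^{3jd/2}\int_\MM\big(1+b^j\rho(x,y)\big)^{-d-1}d\mu(y)\le cb^{jd/2}.
$$
This proves \eqref{synthesis} for a single scale when $p=\infty$.
For $p<\infty$, H\"older's inequality gives
$$
\Big|\sum_\xi a_{j\xi}\psi_{j\xi}\Big|^p\le\big(cb^{jd/2}\big)^{p-1}\sum_\xi|a_{j\xi}|^p|\psi_{j\xi}|,
$$
and we integrate using $\|\psi_{j\xi}\|_1\le\cd b^{-jd/2}$.
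Finally, a subsequence of the partial sums over $j$ converges to $g$ almost everywhere,
so the triangle inequality and Fatou's lemma give \eqref{synthesis} in general.
\qed

\end{document}
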